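\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CP}{\mathcal C_{\mathbb P}}
\newcommand{\dP}{d^{\mathbb P}}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Conf}{\operatorname{Conf}(\mathbb R)}

\title{Strong solutions and pathwise uniqueness for the diffusions of determinantal processes with integrable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
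\maketitle

\begin{abstract}
Bufetov, Dymov and Osada computed the logarithmic derivative of determinantal processes on $\R$ with integrable kernels. We prove that, for every process in their class, the resulting infinite-dimensional stochastic differential equation has a strong solution which preserves the process. It is pathwise unique among all solutions whose one-time distributions have bounded densities. It also preserves order, and it is mixing if the set of positive intensity is an interval. No regularity of the external field at infinity is required. The proof rests on a general uniqueness criterion for attractive point processes.
\end{abstract}

\section{Introduction}

Let $\mP$ be a point process on $\R$ with intensity $\rho$ and logarithmic derivative $\dP$. In the approach of H.~Osada \cite{O}, a diffusion leaving $\mP$ invariant is obtained from the system
\begin{equation}\label{isde}
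\xi^i(t)=\xi^i(0)+B^i(t)+\frac12\int_0^t\dP\big(\xi^i(s),\{\xi^j(s)\}_{j\ne i}\big)\,ds,
\end{equation}
driven by independent Brownian motions $B^i$. The basic question is whether this system determines the dynamics, that is, whether it has a pathwise unique strong solution.

With this construction in view, Bufetov, Dymov and Osada \cite{BDO} computed $\dP$ for the determinantal processes with $C^2$ integrable projection kernels and $\int\rho(x)(1+x^2)^{-1}dx<\infty$. This class comes from \cite{Buf}. It contains the sine and Airy processes and the de Branges processes \cite{BS} with this growth. Their formula can be written as
\begin{equation}\label{explicit}
\dP(a,X)=V(a)+2\lim_{R\to\infty}\Big(\sum_{x\in X,\,|x|<R}\frac1{a-x}+\int_{-R}^R\frac{x\rho(x)}{1+x^2}\,dx\Big),
\end{equation}
with a deterministic field $V$. The assumptions give no bound on $V$ or its derivative at infinity. For instance, zeros of a de Branges function close to the real axis produce arbitrarily narrow potential wells.

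Our main result, Theorem \ref{th:det}, gives strong existence and pathwise uniqueness for \eqref{isde} under exactly the assumptions of \cite{BDO}. Uniqueness holds among all solutions whose configuration has, locally uniformly in time, a bounded density with respect to $\mP$. In particular, all solutions which preserve $\mP$ have the same law, however they are constructed.

Weak solutions of \eqref{isde} were obtained in \cite{O}, and recently in great generality by S.~Osada \cite{SO}. Strong well-posedness is known for the sine, Airy and Bessel processes by the work of Osada and Tanemura \cite{OT,OTa} and of Honda and Osada \cite{HO}. The general uniqueness theorem of \cite{OT} is conditional. It compares solutions which satisfy, among other requirements, the IFC condition: every finite subsystem must be strongly well posed in the environment created by the other particles. Sufficient conditions for this are given in \cite{KOT}. We need no such hypothesis. On the other hand, we ask for bounded densities where \cite{OT} asks for absolute continuity.

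Other methods use the exact form of a particular model, and can treat explicit initial configurations, which we do not. For the Dyson model, Tsai \cite{Ts} proved strong well-posedness by a monotone comparison of gaps, and Katori and Tanemura \cite{KT} used extended kernels. Both results are extended by Assiotis and Li \cite{AL}. We know of no earlier theorem on strong solutions or uniqueness that covers the class of \cite{BDO}.

Let us describe the argument. As in \cite{Ts}, monotonicity is essential. We compare an arbitrary solution with a chain which, at short time intervals, forgets the particles outside $[-r,r]$ and draws them anew from their conditional distribution. This chain preserves order, so the pathwise effect of a perturbation is controlled by its effect on expectations. The distance between the solution and the chain is therefore bounded by an expression linear in the gradient of a resolvent $u_r$ (Proposition \ref{pr:key}). The field $V$ does not enter this bound. The functions $u_r$ are orthogonal projections of one function onto increasing subspaces of a Sobolev space, so their gradients are small near $\pm r$ for most $r$. This gives a criterion in terms of the fluctuations of the force exerted by distant particles (Theorem \ref{th:gen}). For integrable kernels these fluctuations obey a universal bound, and the criterion follows from the growth assumption.

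Section 2 contains the statements and Section 3 the proofs. Appendix \ref{app} gives the approximation by orthogonal polynomial ensembles used for Theorem \ref{th:det}.

\section{Formulation of the main results}

\subsection{Configurations, labels, the logarithmic derivative}

Let $\Conf$ be the space of locally finite subsets of $\R$. Let $\mP$ be a probability measure on it, with first two correlation functions $\rho\not\equiv0$ and $\rho_2$. The reduced Campbell measure $\CP$ and the reduced Palm measures $\mP^a$ are given by
$$
\int H\,d\CP=\int\sum_{a\in X}H(a,X\setminus\{a\})\,d\mP(X)=\iint H(a,X)\,d\mP^a(X)\rho(a)\,da.
$$
A function $\dP$, integrable against $\CP$ over each set $\{|a|\le R\}$, is the \emph{logarithmic derivative} of $\mP$ if
\begin{equation}\label{ibp0}
\int\partial_aH\,d\CP=-\int H\,\dP\,d\CP
\end{equation}
whenever $H=\varphi_1(a)\varphi_2(X)$, with $\varphi_1\in C_c^\infty(\R)$ and $\varphi_2$ bounded, local and smooth.

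We consider processes for which almost every configuration can be written as an increasing sequence $x=(x_i)_{i\in\I}$, where $\I\ni0$ is a fixed interval of $\Z$. This labelling is unique unless $\I=\Z$, in which case it is unique up to a power of the shift $\sigma$. Define a $\sigma$-finite measure on $\R^\I$ and a drift by
$$
\mu(\mathcal A)=\int\#\{\text{labellings of $X$ lying in }\mathcal A\}\,d\mP(X),\qquad
b_i(x)=\tfrac12\dP\big(x_i,\{x_j\}_{j\ne i}\big).
$$
The map $x\mapsto(x_i,\{x_j\}_{j\ne i})$ takes $\mu$ to a restriction of $\CP$. Hence, for finite nonempty $\Lambda\subset\I$, the image $\mu_\Lambda$ of $\mu$ under $x\mapsto x_\Lambda=(x_i)_{i\in\Lambda}$ is locally finite. Vectors are ordered coordinatewise, and increasing functions are understood in the weak sense.

\subsection{Solutions}

A \emph{solution} of \eqref{isde} consists of continuous adapted processes $\xi^i$ and independent Brownian motions $B^i$, $i\in\I$, on a filtered probability space. We require that, almost surely, $\xi(0)$ is strictly increasing and, for all $t$, the measure $X(t)=\sum_i\delta_{\xi^i(t)}$ is locally finite and \eqref{isde} holds with absolutely convergent integrals.

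\begin{defi}
A solution is \emph{admissible} if for each $T$ there is $\kappa<\infty$ such that $\operatorname{Law}X(t)\le\kappa\mP$ for all $t\le T$.
\end{defi}

Some condition of absolute continuity is needed, since $\dP$ is defined only almost everywhere. An admissible solution is not assumed to be Markov or reversible.

\subsection{Attractive point processes}

A Borel function $p\ge0$ on $\R^n$ is called MTP$_2$ if $p(y)p(y')\le p(y\wedge y')p(y\vee y')$ for all $y,y'$. We use the following facts from \cite{KR}. Products, marginals and pointwise limits of MTP$_2$ functions are MTP$_2$. So are nonnegative functions of one coordinate, and log-concave functions of a difference of two coordinates. A smooth positive $p$ is MTP$_2$ if and only if $\partial_i\partial_j\log p\ge0$ for $i\ne j$. Finally, the four functions theorem says that if nonnegative functions satisfy $p_1(y)p_2(y')\le p_3(y\wedge y')p_4(y\vee y')$, then $\int p_1\int p_2\le\int p_3\int p_4$.

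We call $\mP$ \emph{attractive} if it has a label set $\I$ as above, and $\I$ is an increasing union of finite intervals $\Lambda_m$ such that each $\mu_{\Lambda_m}$ is a vague limit of measures with MTP$_2$ densities.

Next we measure how much $\dP$ depends on distant particles. For $r>0$ let $d_r$ be the conditional expectation of $\dP$ given $(a,X\cap(-r,r))$, with respect to $\CP$ restricted to $\{|a|\le r\}$. For $n\ge0$ put
$$
A_n=\{a:\ r-2^{-n}r\le|a|\le r-2^{-n-1}r\},\qquad
s_n(r)^2=\int_{a\in A_n}|\dP-d_r|^2\,d\CP,
$$
and let
$$
\Gamma(r)=\sqrt{\rho(r)+\rho(-r)}+\sum_{n\ge1}\sqrt{2^{-n}r}\;s_n(r).
$$

\noindent{\bf Assumption 1.}
\begin{enumerate}
\item The function $\rho$ is continuous, $\int e^{-|x|}\rho(x)\,dx<\infty$, and $\rho_2(x,y)=O((x-y)^2)$ on bounded sets.
\item The logarithmic derivative exists and $\int_{|a|\le R}|\dP|^2d\CP<\infty$ for all $R$.
\item The process $\mP$ is attractive.
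\item We have $s_0(r)\to0$ as $r\to\infty$. There are numbers $\Gamma_k>0$ with $\sum_{k\ge1}2^k\Gamma_k^{-2}=\infty$ such that $\Gamma\le\Gamma_k$ on a subset of $[2^k,2^{k+1}]$ of measure at least $2^{k-1}$.
\end{enumerate}

\begin{theo}\label{th:gen}
Under Assumption 1 the following statements hold.
\begin{enumerate}
\item \emph{(Strong existence.)} There is a measurable map $F$ with the following property. Let $\xi(0)$ be a random increasing sequence, independent of $B$, with $\operatorname{Law}X(0)\le\kappa\mP$ for some $\kappa$. Then $F(\xi(0),B)$ is an admissible solution starting at $\xi(0)$, adapted to the completed filtration of $(\xi(0),B)$. Its particles never collide.
\item \emph{(Comparison and pathwise uniqueness.)} If admissible solutions $\xi,\tilde\xi$ are driven by the same $B$ and $\xi(0)\le\tilde\xi(0)$, then almost surely $\xi(t)\le\tilde\xi(t)$ for all $t$. In particular, every admissible solution equals $F(\xi(0),B)$.
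\item \emph{(Reversibility.)} The process $X(t)$ is Markov, and $\mP$ is invariant and reversible for it.
\end{enumerate}
\end{theo}

The drift here need not be continuous or come from a pair potential. If $\mP$ is translation invariant, item 4 of the assumption holds as soon as $\dP(0,\cdot)$ is within $o(\ell^{-1/2})$, in $L^2(\mP^0)$, of a function of $X\cap(-\ell,\ell)$ as $\ell\to\infty$. Indeed, then $s_0(r)\to0$, the $s_n(r)$ are uniformly bounded, and $\Gamma(r)=O(\sqrt r)$.

\subsection{Determinantal processes with integrable kernels}

Let $\mP$ be determinantal with a nonzero kernel $\Pi$, so that $\rho(x)=\Pi(x,x)$. The following are the hypotheses of \cite{BDO}.

\medskip\noindent{\bf Assumption 2.}
\begin{enumerate}
\item $\Pi$ is the kernel of an orthogonal projection in $L^2(\R)$, with range $L$.
\item For $\rho(a)\,da$-almost every $a$, division by $x-a$ maps $L^a=\{\varphi\in L:\varphi(a)=0\}$ into $L$.
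\item $\Pi\in C^2(\R^2)$.
\item $\int\rho(x)(1+x^2)^{-1}dx<\infty$.
\end{enumerate}

The Palm measure $\mP^a$ is determinantal, and its kernel $\Pi^a(x,y)=\Pi(x,y)-\Pi(x,a)\Pi(a,y)/\rho(a)$ projects onto $L^a$. The sum $\sum_{x\in X}f(x)$, centred under $\mP^a$, extends by continuity to a linear map $f\mapsto\overline S_f\in L^2(\mP^a)$ on $L^2(\Pi^a(x,x)\,dx)$, and
\begin{equation}\label{var}
\int|\overline S_f|^2d\mP^a=\frac12\iint|f(x)-f(y)|^2|\Pi^a(x,y)|^2dx\,dy\le\int|f(x)|^2\Pi^a(x,x)\,dx.
\end{equation}
Theorem 2.3 of \cite{BDO} states that under Assumption 2 the logarithmic derivative exists and
\begin{equation}\label{bdo}
\dP(a,X)=\rho'(a)/\rho(a)+\overline S_{2/(a-\cdot)}(X).
\end{equation}

\begin{theo}\label{th:det}
Assumption 2 implies Assumption 1. Thus all conclusions of Theorem \ref{th:gen} hold for equation \eqref{isde} with the drift \eqref{bdo}.

If moreover $\{\rho>0\}$ is an interval, then the solution started from $\mP$ is mixing:
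$$
\E\,G(X(0))H(X(t))\to\int G\,d\mP\int H\,d\mP\quad\text{as }t\to\infty,\qquad G,H\in L^2(\mP).
$$
\end{theo}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th:gen}}

We start with a finite-dimensional estimate whose constant depends neither on the dimension nor on the regularity of the drift.

Call a finite measure $\nu=p\,dy$ on $\R^n$ \emph{regular} if $p$ is smooth, positive and MTP$_2$, and $\beta=\frac12\nabla\log p$ is bounded together with all its derivatives. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\nu)$. On the Sobolev space $H^1(\nu)$ put $\EE(h,h')=\frac12\int\nabla h\cdot\nabla h'\,d\nu$ and $\EE(h)=\EE(h,h)$.

Let $c_r(s)=\max(-r,\min(s,r))$, applied to vectors coordinatewise, and let $\HH_r\subset L^2(\nu)$ be the space of functions of $c_r(y)$. Given $f\in L^2(\nu)$, define $u_r\in\HH_r\cap H^1(\nu)$ by
\begin{equation}\label{gal}
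\EE(u_r,h)=\langle f-u_r,h\rangle\qquad\text{for all }h\in\HH_r\cap H^1(\nu),
\end{equation}
and put $J(z)=\sum_j\langle f-u_r,\one_{y_j>z}\rangle$.

\begin{prop}\label{pr:key}
Let $\nu$ be regular and let $f$ be a continuous increasing function of $c_r(y)$ with values in $[0,1]$. Then $u_r$ is increasing and $0\le u_r\le1$.

Let $g_i\in L^2(\nu)$ be nonnegative. Let $Y$ be an It\^o process with $dY=dB+(\beta(Y)+\eta)\,dt$, and let $\zeta$ be a stopping time such that, for all $t$, $i$ and Borel $h\ge0$,
\begin{equation}\label{dom}
\E[h(Y_t);\,t<\zeta]\le\kappa\int h\,d\nu,\qquad
\E[h(Y_t)|\eta^i_t|;\,t<\zeta]\le\kappa\int hg_i\,d\nu.
\end{equation}
Let $(\tilde Y,\tilde\zeta)$ be another such pair with the same $B$, possibly for another filtration, and suppose $Y_0\le\tilde Y_0$. Then, for any bounded Lipschitz functions $\gamma_i$ of $c_r(y)$,
\begin{multline*}
\int_0^\infty e^{-t}\,\E\big[(f(Y_t)-f(\tilde Y_t))^+;\,t<\zeta\wedge\tilde\zeta\big]\,dt\\
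\le C\kappa\Big(\sum_i\int\partial_iu_r\,(g_i+|\beta_i-\gamma_i|)\,d\nu+J(r)+J(-r)\Big),
\end{multline*}
where $C$ is an absolute constant.
\end{prop}

We prove this in Section \ref{sec:key}. To apply it, we approximate $\mu$ by regular measures.

\medskip\noindent\emph{Smoothing.}
Fix a smooth $\theta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $W=\prod_iw_i(x_i)^2$ be a finite product, with $w_i\ge0$ smooth and bounded, such that $\mu_*=W\mu$ is finite and nonzero. We consider only those $m$ for which $\Lambda_m$ contains the variables of $W$. Put
$$
W_m=W\prod_{i\in\Lambda_m}\theta(x_i/M_m)^2,\qquad b^*=b+\tfrac12\nabla\log W,\qquad b^m=b+\tfrac12\nabla\log W_m,
$$
where $M_m\to\infty$ so fast that $W_m\mu\to\mu_*$ in total variation. Let $\omega_i$ be independent with density $1/(\pi\cosh s)$. Let $\hat\mu_m$ be the joint distribution of $x$, drawn from $W_m\mu$, and $y=x_{\Lambda_m}+\delta_m\omega_{\Lambda_m}$. Let $\nu_m$ be the distribution of $y$.

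\begin{lem}\label{lem:smooth}
The measure $\nu_m$ is regular, and its drift $\beta^m_i(y)$ is the conditional expectation of $b_i^m(x)$ given $y$ under $\hat\mu_m$.

One can choose $\delta_m\to0$ so that the following holds. Let $\mathcal J\subset\I$ satisfy $\sum_{i\in\mathcal J}\int_{|x_i|\le R}(1+|b^*_i|^2)\,d\mu_*<\infty$ for all $R$. Let $A\subset\R$ be compact. Let $\gamma_i$ be bounded continuous functions of finitely many coordinates, only finitely many of them nonzero. Then
\begin{equation}\label{usc}
\limsup_m\sum_{i\in\mathcal J\cap\Lambda_m}\int_{y_i\in A}|b^m_i(x)-\gamma_i(y)|^2d\hat\mu_m
\le\sum_{i\in\mathcal J}\int_{x_i\in A}|b^*_i-\gamma_i|^2d\mu_*,
\end{equation}
and the same is true with both integrands replaced by $1$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{ibp}
\int(\partial_iG+2b_iG)\,d\mu=0,\qquad G\in C^1_c(\R^\Lambda),\ i\in\Lambda.
\end{equation}
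By a monotone class argument, \eqref{ibp0} holds for bounded Borel $\varphi_2$. Mollifying in $a$ and using Fubini's theorem, we extend it to bounded Borel $H$ which are $C^1$ in $a$, vanish for $|a|>R$, and satisfy $|\partial_aH|\le C(1+\#(X\cap[-R,R]))$.

Write $G$ as a function of $(a,X)=(x_i,\{x_j\}_{j\ne i})$, equal to zero if the pair has no such labelling. It is $C^1$ in $a\notin X$. Apply \eqref{ibp0} to $G\prod_{x\in X}(1-\theta((a-x)/\eps))$. By the bound on $\rho_2$, the derivative of the product contributes $O(\eps^2)$. Letting $\eps\to0$ gives \eqref{ibp}.

The density of $\nu_m$ is the integral against $\mu_{\Lambda_m}$ of a continuous function, compactly supported in $x$ and MTP$_2$ in $(x,y)$. Since $\mP$ is attractive, the density is MTP$_2$. Every derivative of $1/\cosh$ is bounded by a multiple of $1/\cosh$, so $\nu_m$ is regular. The formula for $\beta^m$ follows from \eqref{ibp}.

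Choose $\delta_m$ so that the probability of $\{|\delta_m\omega_{\Lambda_m}|>1/m\}$, multiplied by $\sum_{i\in\Lambda_m}\int(1+|b_i^m|^2)W_m\,d\mu$, tends to zero. This event is then negligible in \eqref{usc}. Off it, $y_i\in A$ implies $\operatorname{dist}(x_i,A)\le1/m$, and hence $b^m_i=b_i^*$ for large $m$. Now use $W_m\le W$ and dominated convergence.
\end{proof}

\noindent\emph{Comparison.}
Call a solution \emph{dominated} if for each $T$ there is $\kappa$ with $\operatorname{Law}\xi(t)\le\kappa\mu$ for $t\le T$.

An admissible solution has no collisions and is therefore dominated. Indeed, by items 1 and 2 of Assumption 1 and continuity of the paths, the squares of the drifts and the functions $(\xi^i-\xi^j)^{-2}$ are almost surely integrable over $[0,T]$. By It\^o's formula, $\log|\xi^i-\xi^j|$ then stays bounded up to the minimum of $T$ and the collision time.

\begin{lem}\label{lem:comp}
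Let $\xi,\tilde\xi$ be dominated solutions with the same $B$, possibly for different filtrations. If $\xi(0)\le\tilde\xi(0)$, then almost surely $\xi(t)\le\tilde\xi(t)$ for all $t$.
\end{lem}

\begin{proof}
Fix $T$, a label $l$ and large integers $M,K$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2M]$ and to $1$ on $[3M,\infty)$. Take
$$
W=\theta(x_l/M)^2\chi(x_{l+K})^2,\qquad f(y)=\frac{c_M(y_l)+M}{2M}.
$$
Let $\zeta$ be the minimum of $T$ and the first time at which $|\xi^l|\ge M$ or $\xi^{l+K}\le3M$. If $\I\ne\Z$, we omit the factor $\chi$ and the condition on $\xi^{l+K}$. A configuration has at most $K$ labellings with $W>0$. So the image of $\mu_*$ in $\Conf$ is at most $K\mP$, and we may take $\mathcal J=\I$ in Lemma \ref{lem:smooth}.

Define $\tilde\zeta$ in the same way. It suffices to prove that
$$
\Delta:=\int_0^\infty e^{-t}\,\E\big[(f(\xi(t))-f(\tilde\xi(t)))^+;\,t<\zeta\wedge\tilde\zeta\big]\,dt=0.
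$$
Indeed, if $\I=\Z$, then $\xi^{l+K}\to\infty$ uniformly on $[0,T]$ by local finiteness and Dini's theorem. Hence we can let $K\to\infty$ and then $M\to\infty$.

Let $\zeta_m$ be the minimum of $\zeta$ and the first time at which $|\xi^i|\ge M_m$ for some $i\in\Lambda_m$, and similarly for $\tilde\zeta_m$. Choose $M_m$ so large that $\zeta_m=\zeta$ and $\tilde\zeta_m=\tilde\zeta$ with probability tending to one. Take $\omega$ independent of everything else, and set
$$
Y_t=\xi(t)_{\Lambda_m}+\delta_m\omega_{\Lambda_m},\qquad \tilde Y_t=\tilde\xi(t)_{\Lambda_m}+\delta_m\omega_{\Lambda_m}.
$$
For $t<\zeta_m$ we have $W_m=1$ and $b^m=b$ at $\xi(t)$. So \eqref{dom} holds for $\nu_m$ and $\zeta_m$, with $g_i$ the conditional expectation of $|b_i^m-\beta_i^m|$ given $y$. The same applies to $\tilde Y$.

Denote by $u_r^m$ and $J_m$ the functions associated with $\nu_m$. Let $r>3M$, and let $\gamma_i$ be bounded Lipschitz functions of finitely many coordinates of $c_r(y)$, only finitely many of them nonzero. Proposition \ref{pr:key}, Jensen's inequality and Fatou's lemma give
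\begin{equation}\label{Delta}
\Delta\le C\kappa\liminf_m\Big(3\sum_i\int\partial_iu^m_r(y)\,|b^m_i(x)-\gamma_i(y)|\,d\hat\mu_m+J_m(r)+J_m(-r)\Big).
\end{equation}

Put $e_m(r)=\|u_r^m\|^2+\EE(u^m_r)$ for $r>0$. By \eqref{gal}, $e_m\le\|f\|^2\le K$. For $s<r$, the function $u_s^m$ is the orthogonal projection of $u_r^m$ onto $\HH_s\cap H^1(\nu_m)$ with respect to $\langle\cdot,\cdot\rangle+\EE$. Also $\partial_iu_s^m=0$ on $\{|y_i|>s\}$. Thus $e_m$ is increasing and
\begin{equation}\label{orth}
\sum_i\int_{|y_i|\ge s}(\partial_iu_r^m)^2d\nu_m\le2\big(e_m(r)-e_m(s)\big).
\end{equation}
By Helly's theorem we may pass to a subsequence along which $e_m\to e$ pointwise. Set
$$
\mathfrak M(r)=\sup_{0<\ell\le r/2}\frac{e(r)-e(r-\ell)}{\ell},
$$
and suppose that $\mathfrak M(r)<\infty$.

To estimate $J_m(r)$, insert $h(y)=\sum_j\int_{r-\ell}^r\one_{y_j>z}\,dz$ in \eqref{gal}. Since $|f-u^m_r|\le1$, we obtain
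$$
J_m(r)\le\frac1{2\ell}\sum_j\int_{r-\ell\le y_j\le r}\partial_ju_r^m\,d\nu_m+\sum_j\nu_m(r-\ell\le y_j\le r).
$$
By Lemma \ref{lem:smooth}, the last sum has upper limit at most $K\int_{r-\ell}^r\rho$. Apply the Cauchy--Schwarz inequality and \eqref{orth}, let $m\to\infty$, and then let $\ell\to0$. The point $-r$ is treated in the same way, and we get
$$
\limsup_mJ_m(\pm r)\le\sqrt{K\,\mathfrak M(r)\rho(\pm r)}.
$$

For the first term of \eqref{Delta}, consider
$$
\bar b_i(x)=\tfrac12\big(d_r(x_i,\{x_j\}_{j\ne i})+\partial_i\log W\big)\one_{|x_i|<r}.
$$
The vector $\bar b$ is a function of $c_r(x)$ and lies in $L^2(\mu_*;\ell^2)$. It is therefore a limit in this space of vectors $\gamma$ as above. Moreover,
$$
\sum_i\int_{x_i\in A_n}|b_i^*-\bar b_i|^2d\mu_*\le Ks_n(r)^2.
$$
Split the integral in \eqref{Delta} according to whether $y_i$ lies in $A_0,\dots,A_{N}$ or in the rest of $[-r,r]$. Apply the Cauchy--Schwarz inequality and \eqref{usc} to each part. Use \eqref{orth} on $A_1,\dots,A_N$, and $\EE(u_r^m)\le K$ on the other two parts. Let $m\to\infty$, then $\gamma\to\bar b$, and then $N\to\infty$. The last part disappears, since $\sum_ns_n(r)^2<\infty$. Altogether,
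\begin{equation}\label{final}
\Delta\le C'\big(s_0(r)+\sqrt{\mathfrak M(r)}\,\Gamma(r)\big),
\end{equation}
with $C'$ independent of $r$.

Let $\eps_k$ be the mass given to $[2^{k-1},2^{k+1}]$ by the finite measure $de$, so that $\sum\eps_k<\infty$. By the Hardy--Littlewood weak type inequality, $\mathfrak M\le C\eps_k2^{-k}$ on $[2^k,2^{k+1}]$ outside a set of measure at most $2^{k-2}$. So this interval contains a point $r_k$ with $\mathfrak M(r_k)\Gamma(r_k)^2\le C\eps_k2^{-k}\Gamma_k^2$. Since $\sum2^k\Gamma_k^{-2}=\infty$, the lower limit of the right-hand side is zero. Now \eqref{final} gives $\Delta=0$.
\end{proof}

\noindent\emph{Existence.}
Weak solutions are available from \cite{SO}. We give a short direct construction in the form that we need.

\begin{lem}\label{lem:weak}
There is a $\sigma$-finite measure $Q$ on $C([0,\infty))^\I$, invariant under time reversal on every $[0,T]$, under which the coordinate process $x(t)$ is a solution of \eqref{isde} with distribution $\mu$ at each time.
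\end{lem}

\begin{proof}
Apply Lemma \ref{lem:smooth} with $W=e^{-2\psi(x_0)}$, where $\psi(s)=\sqrt{1+s^2}$. Let $Y^m$ be the reversible diffusion with drift $\beta^m$ and initial measure $\nu_m$. Its time reversal on $[0,T]$ solves the same equation with another Brownian motion $\hat B$. Subtracting the two equations, as in \cite{LZ}, gives
$$
2(Y^m_t-Y^m_s)=(B_t-B_s)-(\hat B_{T-s}-\hat B_{T-t}).
$$
Hence the path measures are tight, and the displacement of each coordinate over $[0,T]$ has Gaussian tails, uniformly in $m$ and in the label. Let $Q_*$ be a limit point. It is reversible and has one-time distributions $\mu_*$. Its paths are weakly ordered, and the uniform tail bound shows that they form a locally finite configuration at all times.

For $G\in C_c^\infty(\R^\Lambda)$, the process $G(Y^m_t)-\int_0^t\sum_i(\frac12\partial_i^2G+\beta_i^m\partial_iG)(Y^m_s)\,ds$ is a martingale. Approximate $b_i^*$ in $L^2(\one_{|x_i|\le R}\,\mu_*)$ by a bounded continuous function $\gamma_i$ of finitely many coordinates. By Jensen's inequality and \eqref{usc} with $\mathcal J=\Lambda$, replacing $\beta_i^m$ by $\gamma_i$ causes an arbitrarily small error for large $m$. So we can pass to the limit, and $Q_*$ solves the martingale problem with drift $b^*$. By L\'evy's theorem, the processes $B^i(t)=x_i(t)-x_i(0)-\int_0^tb_i^*\,ds$ are independent Brownian motions.

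The drifts $b^*$ and $b$ differ only in that $b_0^*=b_0-\psi'(x_0)$, and $\psi'$ is bounded. Define $Q$ on events up to time $T$ by
$$
dQ=\exp\Big(2\psi(x_0(0))+\int_0^T\psi'(x_0)\,dB^0-\frac12\int_0^T\psi'(x_0)^2dt\Big)\,dQ_*.
$$
By Girsanov's theorem, these measures are consistent and define a solution of \eqref{isde} with initial distribution $\mu$. By It\^o's formula, the exponent equals $\psi(x_0(0))+\psi(x_0(T))$ plus the time integral of a function of $x(t)$. Thus $Q$ is invariant under time reversal. In particular, $x(T)$ has distribution $\mu$.
\end{proof}

\noindent\emph{End of the proof.}
Conditioning $Q$ on $x(0)$ lying in a set of finite positive measure gives a dominated solution. Two copies of it which are conditionally independent given $(x(0),B)$ coincide, by Lemma \ref{lem:comp}. Hence $x(\cdot)=F(x(0),B)$ almost everywhere for a measurable $F$. This map is adapted, because the increments of $B$ after time $t$ are independent of the past of $(x,B)$.

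If $\operatorname{Law}\xi(0)\le\kappa\mu$, then $F(\xi(0),B)$ is a dominated solution, and by Lemma \ref{lem:comp} it is the only one. Applying this to $\xi(s+\cdot)$ gives the Markov property. If $\I\ne\Z$, then $\mu$ is identified with $\mP$ and the proof is complete.

Let $\I=\Z$. Since $\mu$ is shift invariant, uniqueness gives $F(\sigma x,\sigma B)=\sigma F(x,B)$ almost everywhere. So $Q$ is shift invariant, the law of $X(\cdot)$ does not depend on the initial labelling, and $X(t)$ is Markov. The set $\mathcal D=\{x_0<0\le x_1\}$ is a fundamental domain for $\sigma$. For bounded Borel $G,H$ on $\Conf$, splitting over the translates of $\mathcal D$ and shifting gives
$$
\int\one_{\mathcal D}(x(0))\,G(X(0))H(X(t))\,dQ=\int\one_{\mathcal D}(x(t))\,G(X(0))H(X(t))\,dQ.
$$
By time reversal, the left-hand side is therefore symmetric in $G$ and $H$. So $\mP$ is reversible and invariant. In particular, the solution in item 1 is admissible. We have already seen that admissible solutions are dominated and have no collisions. \qed

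\subsection{Proof of Theorem \ref{th:det}}

\emph{Items 1--3 of Assumption 1.}
The function $\rho_2(x,y)=\rho(x)\rho(y)-|\Pi(x,y)|^2$ is nonnegative, is $C^2$, and vanishes on the diagonal. Together with Assumption 2(4), this gives item 1. By \eqref{var} and \eqref{bdo},
$$
\rho(a)\int|\dP(a,X)|^2d\mP^a(X)\le\frac{\rho'(a)^2}{\rho(a)}+4\int\frac{\rho_2(a,x)}{(x-a)^2}\,dx.
$$
The first term is bounded on bounded sets because $\rho\ge0$ is $C^2$. So is the second, by item 1 and Assumption 2(4). This gives item 2. Item 3 is Lemma \ref{lem:attr}.

\medskip\noindent\emph{Item 4.}
Let $\phi(t)=t$ for $|t|\le1$ and $\phi(t)=1/t$ otherwise. The function $f(x)=-2\ell^{-1}\phi((x-a)/\ell)$ equals $2/(a-x)$ for $|x-a|\ge\ell$. Hence $\dP(a,X)-\overline S_f(X)$ depends only on $a$ and $X\cap(a-\ell,a+\ell)$. By \eqref{var} and Lemma \ref{lem:var},
\begin{equation}\label{sn}
s_n(r)^2\le C\int_{A_n}\min\Big(\frac1{\ell^2},\ \int\frac{\rho(x)\,dx}{\ell^2+(x-a)^2}\Big)\rho(a)\,da,\qquad\ell=2^{-n-1}r.
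\end{equation}
Put $N_k=1+\int_{|x|\le2^{k+2}}\rho$ and $a_k=4^{-k}N_k$. Assumption 2(4) gives $\sum a_k<\infty$. In particular, \eqref{sn} shows that $s_0(r)\to0$.

Let $R=2^k$ and $\bar\rho=N_k/R$, so that $\bar\rho\le CR$. By the weak type inequality, there is a set of $r\in[R,2R]$ of measure at least $R/2$ on which, for both signs,
$$
\int_{|x\mp r|\le t}\rho(x)\,dx\le C\bar\rho\,t,\qquad0<t\le2R.
$$
Fix such an $r$, and let $n\ge1$. Then $\rho(\pm r)\le C\bar\rho$ and $\int_{A_n}\rho\le C\bar\rho\ell$. Each $a\in A_n$ is within $2\ell$ of $\pm r$, so
$$
\int\frac{\rho(x)\,dx}{\ell^2+(x-a)^2}\le C\int\frac{\rho(x)\,dx}{\ell^2+(x\mp r)^2}\le C\Big(\frac{\bar\rho}\ell+1\Big)\le\frac{CR}{\ell}.
$$
Here the term $1$ bounds the integral over $|x\mp r|>2R$, by Assumption 2(4). Therefore $\ell s_n(r)^2\le C\bar\rho\min(1,R\ell)$. Summing the square roots over $n$ gives $\Gamma(r)\le\Gamma_k:=Ck\sqrt{\bar\rho}$. Now $2^k\Gamma_k^{-2}=C^{-2}k^{-2}a_k^{-1}$, and
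$$
\sum_k a_k\,\sum_k\frac1{k^2a_k}\ge\Big(\sum_k\frac1k\Big)^2=\infty.
$$
This proves item 4.

\medskip\noindent\emph{Mixing.}
As in \cite{OOe,Su}, we use number rigidity and tail triviality. The semigroup of $X(t)$ is symmetric, Markov and strongly continuous. By the spectral theorem it suffices to show that $\mP(\mathcal A)\in\{0,1\}$ whenever $\one_{\mathcal A}(X(t))=\one_{\mathcal A}(X(0))$ almost surely for each $t$.

Let $\LL=\sum_i(\frac12\partial_i^2+b_i\partial_i)$ and $G,H\in C_c^\infty(\R^\Lambda)$. The measure $\one_{\mathcal A}(X(0))\,Q$ is stationary and reversible. Differentiating at $t=0$, we get
$$
\int\one_{\mathcal A}\,\LL(GH)\,d\mu=0,\qquad\int\one_{\mathcal A}\,G\,\LL H\,d\mu=\int\one_{\mathcal A}\,H\,\LL G\,d\mu.
$$
Taking $H=x_i$ near the support of $G$ shows that $\one_{\mathcal A}\mu$ satisfies \eqref{ibp}.

Formula \eqref{bdo} can be rewritten as \eqref{explicit}, with
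$$
V(a)=\frac{\rho'(a)}{\rho(a)}-2\int\Big(\frac{\Pi^a(x,x)}{a-x}+\frac{x\rho(x)}{1+x^2}\Big)dx.
$$
Since $\rho(x)-\Pi^a(x,x)$ is a probability density, $V$ is locally bounded on $U=\{\rho>0\}$. We have $1/(a-x)=-x/(1+x^2)+O(x^{-2})$, and the centred sums of $x/(1+x^2)$ converge in $L^2(\mP)$. So, along a fixed sequence of radii, the limit in \eqref{explicit} exists almost surely, locally uniformly in $a\notin X$. This property survives finite changes of $X$.

Now disintegrate $\mu$ and $\one_{\mathcal A}\mu$ over $x_{\I\setminus\Lambda}$. By a monotone class argument, \eqref{ibp} remains true after multiplying $G$ by a bounded function of $x_{\I\setminus\Lambda}$. So on almost every fibre both conditional measures solve $\partial_im=2b_im$, $i\in\Lambda$, in the sense of distributions. They are carried by the open convex set of $x_\Lambda\in U^\Lambda$ for which $x$ is strictly increasing, and $b$ is locally bounded there. By Sobolev embedding, a nonnegative solution has a locally Lipschitz density. By Gronwall's lemma, it is either zero or everywhere positive, and two positive solutions are proportional. Hence $\one_{\mathcal A}$ is almost everywhere a function of $x_{\I\setminus\Lambda}$, for every finite $\Lambda$. It follows that, for every bounded interval $I$, the event $\mathcal A$ is almost surely determined by $X\setminus I$ and $\#(X\cap I)$.

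By Lemma \ref{lem:var}, the functions $(\theta(x/R)-\theta(y/R))\Pi(x,y)$ are bounded in $L^2(\R^2)$. As $R\to\infty$ they tend to zero pointwise, hence weakly. Taking convex combinations, we find compactly supported $\varphi_n$, equal to $1$ on $I$, with $\operatorname{Var}\sum_{x\in X}\varphi_n(x)\to0$. As in \cite{GP},
$$
\#(X\cap I)=\lim_n\Big(\int\varphi_n\rho-\sum_{x\in X\setminus I}\varphi_n(x)\Big)\quad\text{in }L^2(\mP).
$$
So $\mathcal A$ is determined by $X\setminus I$ for every $I$, and it coincides almost surely with a tail event. Determinantal processes with locally trace class Hermitian kernels have trivial tail $\sigma$-algebras \cite{OOt,BQS}. \qed

\subsection{Proof of Proposition \ref{pr:key}}\label{sec:key}

Write $c=c_r$ and $u=u_r$. Let $\Phi_{s,t}$ be the flow of $dY=dB+\beta(Y)\,dt$, put $\Phi_t=\Phi_{0,t}$, and let $P_t$ be its semigroup. This is the symmetric semigroup of the form $\EE$. Since $\partial_j\beta_i\ge0$ for $i\ne j$, the maps $\Phi_{s,t}$ are increasing. Below, $\tau\to0$ is a time step. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on $\nu$, $r$ and $\gamma$.

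\medskip\noindent\emph{Step 1: a monotone chain.}
Let $S_i(y)=c^{-1}(c(y_i))$, which is a point or a half-line. Let $R(y)$ be a random point of $\prod_iS_i(y)$ with density proportional to $p$. We choose its coordinates successively as conditional quantiles, using the same independent uniform variables for all $y$. Then $R(y)$ depends only on $c(y)$, and $R$ preserves $\nu$. The operator $\mathsf Eh(y)=\E h(R(y))$ is the orthogonal projection onto $\HH_r$.

The map $R$ is increasing. Indeed, let $y\le y'$, and suppose that the first $j-1$ coordinates of $R(y)$ and $R(y')$ are ordered. If $S_j(y)\ne S_j(y')$, the first set lies to the left of the second. If they are the same half-line, let $\pi,\pi'$ be the two conditional densities on it. Apply the four functions theorem in the coordinates $l>j$ with $S_l(y)=S_l(y')$, and then integrate over the other coordinates $l>j$, which are always ordered. This gives $\pi(t')\pi'(t)\le\pi(t)\pi'(t')$ for $t<t'$. So the quantiles are ordered.

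Let $R_k$ be copies of $R$, independent of each other and of everything else. Put
$$
\Psi_k=\Phi_{k\tau,(k+1)\tau}\circ R_k,\qquad f_m=f\circ\Psi_{m-1}\circ\dots\circ\Psi_0,\qquad q=\frac1{1+\tau},
$$
with $f_0=f$, and define
$$
v(y)=\sum_{m\ge0}\tau q^{m+1}\,\E f_m(y),\qquad\D(y,y')=\sum_{m\ge0}\tau q^{m+1}\,\E|f_m(y)-f_m(y')|.
$$
The weights sum to one, and each $f_m$ is an increasing function of $c(y)$. So $v$ is an increasing function of $c(y)$ with values in $[0,1]$. The function $\D\le1$ is a pseudometric depending only on $c(y)$ and $c(y')$, and
\begin{equation}\label{sand}
\D(y,y')\le v(y^+)-v(y^-)\qquad\text{if }c(y^-)\le c(y),\,c(y')\le c(y^+).
\end{equation}

\noindent\emph{Step 2: the limit of $v$.}
This step is a resolvent version of Kato's product formula \cite{Ka}. Since $\E f_m=(\mathsf EP_\tau)^mf$, we have $\tau(f-v)=v-\mathsf EP_\tau v$. That is,
\begin{equation}\label{star}
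\langle f-v,h\rangle=\EE_\tau(v,h):=\tau^{-1}\langle v,h-P_\tau h\rangle,\qquad h\in\HH_r.
\end{equation}
Thus $v$ minimizes $\|h-f\|^2+\EE_\tau(h)$ over $\HH_r$, while $u$ minimizes $\|h-f\|^2+\EE(h)$. By the spectral theorem, $\EE_\tau\uparrow\EE$ as $\tau\downarrow0$. So the first minimum is at most the second. By weak lower semicontinuity, every weak limit point of $v$ equals $u$, and both summands converge. Hence $v\to u$ in $L^2(\nu)$ and $\EE_\tau(v)\to\EE(u)$. In particular, $u$ is increasing and $0\le u\le1$.

Furthermore, $\int_0^1\EE(P_{s\tau}v)\,ds=\EE_{2\tau}(v)\le\EE_\tau(v)$. The gradients $\nabla P_{s\tau}v$ converge weakly to $\nabla u$, and this bound on their norms gives
\begin{equation}\label{strong}
\nabla P_{s\tau}v\to\nabla u\quad\text{in }L^2([0,1]\times\R^n,\,ds\,d\nu).
\end{equation}

\noindent\emph{Step 3: telescoping.}
Let
$$
\Theta_\tau(Y)=\sum_m\tau q^{m+1}\,\E\big[|f(Y_{m\tau})-f_m(Y_0)|;\,m\tau<\zeta\big].
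$$
We have $f_m(Y_0)\le f_m(\tilde Y_0)$. By Fatou's lemma, the left-hand side in the proposition is at most $\liminf_\tau(\Theta_\tau(Y)+\Theta_\tau(\tilde Y))$. So it suffices to bound $\limsup_\tau\Theta_\tau(Y)$.

Write $f(Y_{m\tau})-f_m(Y_0)$ as the sum over $k<m$ of the differences between the values of $f\circ\Psi_{m-1}\circ\dots\circ\Psi_{k+1}$ at $Y_{(k+1)\tau}$ and at $\Psi_kY_{k\tau}$. This map is independent of these two points and of the event $\{(k+1)\tau<\zeta\}$. Therefore
$$
\Theta_\tau(Y)\le\sum_{k\ge0}q^{k+1}\,\E\big[\D(Y_{(k+1)\tau},\Psi_kY_{k\tau});\,(k+1)\tau<\zeta\big]\le\tau^{-1}(T_1+\kappa T_2),
$$
where
\begin{align*}
T_1&=\sup_k\E\big[\D(Y_{(k+1)\tau},\Phi_{k\tau,(k+1)\tau}Y_{k\tau});\,(k+1)\tau<\zeta\big],\\
T_2&=\int\E\,\D(\Phi_\tau y,\Phi_\tau R(y))\,d\nu(y).
\end{align*}

\noindent\emph{Step 4: the term $T_1$.}
The argument is the same for all $k$, so take $k=0$. Let $0=t_0<\dots<t_N=\tau-\eps$. Apply the triangle inequality along the points $\Phi_{t_l,\tau}Y_{t_l}$, followed by $Y_\tau$.

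Put $y=Y_{t_{l+1}}$ and $y'=\Phi_{t_l,t_{l+1}}Y_{t_l}$. By \eqref{sand} and monotonicity of the flow, the $l$-th term contributes at most
$$
\E\big[P_{\tau-t_{l+1}}v(y\vee y')-P_{\tau-t_{l+1}}v(y\wedge y');\ t_{l+1}<\zeta\big].
$$
By Gronwall's lemma, $y-y'=\int_{t_l}^{t_{l+1}}\eta\,dt+O\big((t_{l+1}-t_l)\int_{t_l}^{t_{l+1}}|\eta|\,dt\big)$. The gradient $\nabla P_tv$ is nonnegative, bounded and continuous on $[\eps,\tau]\times\R^n$. As the mesh tends to zero, dominated convergence bounds the upper limit of the sum of these terms by
$$
\int_0^\tau\sum_i\E\big[\partial_iP_{\tau-t}v(Y_t)\,|\eta_t^i|;\,t<\zeta\big]\,dt.
$$

The remaining term $\D(Y_\tau,\Phi_{\tau-\eps,\tau}Y_{\tau-\eps})$ tends to zero as $\eps\to0$, almost surely on $\{\tau<\zeta\}$. This follows from \eqref{sand} and \eqref{dom}, since an increasing function is continuous almost everywhere. Now \eqref{dom} and \eqref{strong} give
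\begin{equation}\label{T1}
\limsup_\tau\tau^{-1}T_1\le\kappa\sum_i\int\partial_iu\;g_i\,d\nu.
\end{equation}

\noindent\emph{Step 5: the term $T_2$, interior coordinates.}
Define random points $z=z(y)$ and $w=w(y)$ by
$$
z_i=(\Phi_\tau y)_i,\quad w_i=y_i+B^i_\tau+\tau\gamma_i(y)\quad\text{if }|y_i|<r,\qquad z_i=w_i=y_i\quad\text{otherwise.}
$$
We have $c(w(R(y)))=c(w(y))$, and $R$ preserves $\nu$. Hence $T_2\le2(T_3+T_4)$, where
$$
T_3=\int\E\,\D(z,w)\,d\nu,\qquad T_4=\int\E\,\D(\Phi_\tau y,z)\,d\nu.
$$

Fix $\eps>0$ and let $\alpha_i=|\beta_i-\gamma_i|+\eps$. Outside an event of probability $o(\tau)$ we have $\max_{t\le\tau}|B_t|\le\tau^{1/3}$. Then $\Phi_\tau y=y+B_\tau+\tau\beta(y)+o(\tau)$ uniformly in $y$. For small $\tau$, \eqref{sand} gives
$$
\D(z,w)\le v(w+\tau\alpha(y))-v(w-\tau\alpha(y)).
$$
If $v$ is smooth, the right-hand side equals $\tau\int_{-1}^1\sum_i\alpha_i(y)\,\partial_iv(w+s\tau\alpha(y))\,ds$.

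The hyperplanes $y_i=\pm r$ cut $\R^n$ into $3^n$ cells. For fixed $B$ and $s$, the map $y\mapsto w+s\tau\alpha(y)$ is bi-Lipschitz on each cell, has Jacobian $1+O(\tau)$, and moves points by $O(\tau^{1/3})$. Let $\chi_\eps(y)$ be the sum over the cells of $(2-\eps^{-1}\operatorname{dist}(y,\text{cell}))^+\wedge1$, and put $\lambda_i=(\alpha_i+\eps)\chi_\eps$. Since $\alpha_i$ and $\log p$ are Lipschitz, a change of variables gives, for small $\tau$,
$$
\int\big(v(w+\tau\alpha)-v(w-\tau\alpha)\big)\,d\nu\le2\tau\sum_i\int\lambda_i\,\partial_iv\,d\nu=-2\tau\sum_i\int v\,\partial_i(\lambda_ip)\,dy.
$$
By mollification, the inequality between the outer terms holds for every bounded increasing $v$. Let $\tau\to0$, so that $v\to u$, and integrate by parts again. Then let $\eps\to0$, so that $\chi_\eps\to1$ boundedly almost everywhere. We obtain
\begin{equation}\label{T3}
\limsup_\tau\tau^{-1}T_3\le2\sum_i\int\partial_iu\,|\beta_i-\gamma_i|\,d\nu.
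\end{equation}

\noindent\emph{Step 6: the term $T_2$, coordinates crossing $\pm r$.}
By reversibility, the distribution of the pair $(y,y')=(y,\Phi_\tau y)$ is symmetric. So $T_4=\int\E\,\D(y,z')\,d\nu$, where $z'_i=y_i$ if $|y_i'|<r$, and $z'_i=y'_i$ otherwise.

Let $\bar\beta=\sup|\beta|$. Put $y_i^+=\max(y_i,r)$ if $y_i+B_\tau^i+\bar\beta\tau\ge r$, and $y_i^+=y_i$ otherwise. Define $y^-$ symmetrically at $-r$. By \eqref{sand},
$$
\D(y,z')\le\big(v(y^+)-v(y)\big)+\big(v(y)-v(y^-)\big).
$$
We estimate the first difference.

Let $k(s)$ be the probability that $s+B^1_\tau+\bar\beta\tau\ge r$. For small $\tau$, Chernoff's bound gives $k(s)\le e^3e^{-2(r-s)/\sqrt\tau}$, and also $|\partial_j\log p|\le\tau^{-1/2}$. Hence, for $y_j\le r$,
\begin{equation}\label{tail}
\int_{-\infty}^{y_j}k(s)\,p(y|_{y_j=s})\,ds\le e^3\sqrt\tau\,e^{-(r-y_j)/\sqrt\tau}p(y).
\end{equation}
Let $K_j$ be the Markov kernel which, with probability $k(y_j)\one_{y_j<r}$, replaces $y_j$ by a uniform point of $[r,r+1]$. Then $\E v(y^+)=K_1\cdots K_nv(y)$ and $K_jv\ge v$. By \eqref{tail} with $y_j=r$, we have $\nu K_j\le(1+O(\sqrt\tau))\nu$.

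The derivative $\partial_jv$ is a nonnegative measure carried by $\{|y_j|\le r\}$. Put
$$
I_j=\int e^{-(r-y_j)/\sqrt\tau}\,p\;d(\partial_jv).
$$
Telescoping over $j$, and then using Fubini's theorem and \eqref{tail}, we get for small $\tau$
\begin{equation}\label{cross}
\int\E\big(v(y^+)-v(y)\big)\,d\nu\le2\sum_j\int(K_jv-v)\,d\nu\le2e^3\sqrt\tau\sum_jI_j.
\end{equation}

To bound $I_j$, insert the increasing function $h(y)=e^{-(r-c(y_j))/\sqrt\tau}$ in \eqref{star}. Since $p\,\partial_tP_th=\frac12\operatorname{div}(p\nabla P_th)$, this gives
$$
\langle f-v,h\rangle=\frac1{2\tau}\int_0^\tau\sum_i\int\partial_iP_th\;p\;d(\partial_iv)\,dt.
$$
All terms on the right are nonnegative. We keep those with $i=j$ and $t\ge\tau/2$. We have $\partial_jP_th(y)=\E[\partial_jh(\Phi_ty)\,\partial_j(\Phi_ty)_j]$ and $\partial_j(\Phi_ty)_j=1+O(\tau)$. For $|y_j|\le r$, restrict the expectation to the event that $\sqrt\tau/2\le|B^j_t|\le\sqrt\tau$ and $y_jB_t^j\le0$. On this event $(\Phi_ty)_j$ lies in $(-r,r)$, within $2\sqrt\tau$ of $y_j$. So
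$$
\partial_jP_th(y)\ge c_0\,\tau^{-1/2}e^{-(r-y_j)/\sqrt\tau},
$$
with an absolute constant $c_0>0$. Therefore $I_j\le4c_0^{-1}\sqrt\tau\,\langle f-v,h\rangle$.

As $\tau\to0$, we have $\langle f-v,h\rangle\to\langle f-u,\one_{y_j>r}\rangle$. So \eqref{cross}, divided by $\tau$, has upper limit at most $CJ(r)$. For $y^-$ we use $h=-e^{-(r+c(y_j))/\sqrt\tau}$ and the identity $\langle f-u,1\rangle=0$, and obtain $CJ(-r)$. This also shows that $J(\pm r)\ge0$. Hence
$$
\limsup_\tau\tau^{-1}T_4\le C\big(J(r)+J(-r)\big).
$$
Together with \eqref{T1} and \eqref{T3}, this proves the proposition. \qed

\appendix
\section{Approximation by orthogonal polynomial ensembles}\label{app}

Throughout the appendix, Assumption 2 holds. The first lemma is a form of de Branges' construction of orthogonal bases of reproducing kernels. See \cite{Ro} for the relation between the division property and de Branges spaces.

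\begin{lem}\label{lem:ope}
There are increasing subspaces $L_N\subset L$, $N\le\dim L$, with dense union, such that $L_N=\{g_Nq:\ q\text{ a polynomial},\ \deg q<N\}$ for some functions $g_N$.
\end{lem}

\begin{proof}
Choose $a$ with $\rho(a)>0$ at which the division property holds, and let $\varphi_0=\Pi(\cdot,a)/\sqrt{\rho(a)}$. Then $L=\mathbb C\varphi_0\oplus L^a$. Since $\int\Pi^a(x,x)(x-a)^{-2}dx<\infty$, the operator $\Pi^a(x-a)^{-1}\Pi^a$ on $L^a$ is self-adjoint and Hilbert--Schmidt. Let $\varphi_1,\varphi_2,\dots$ be an orthonormal eigenbasis, with eigenvalues $t_k$.

Since $\varphi_k/(x-a)\in L$, we have $\varphi_k/(x-a)=t_k\varphi_k+c_k\varphi_0$ for a constant $c_k$. That is,
$$
\varphi_k(x)=c_k\,\varphi_0(x)\,\frac{x-a}{1-t_k(x-a)}.
$$
So the span $L_N$ of $\varphi_0,\dots,\varphi_{N-1}$ is contained in a space of the required form, with $g_N=\varphi_0\prod_{k=1}^{N-1}(1-t_k(x-a))^{-1}$. Both spaces have dimension $N$.
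\end{proof}

Let $\Pi_N$ be the projection onto $L_N$. Then $\Pi_N\le\Pi$, and the kernels converge pointwise to $\Pi$. The corresponding determinantal process $X_N$ has $N$ points, with joint density proportional to
\begin{equation}\label{ope}
\prod_{i<j}(x_j-x_i)^2\prod_i|g_N(x_i)|^2.
\end{equation}

\begin{lem}\label{lem:attr}
The process $\mP$ is attractive.
\end{lem}

\begin{proof}
The number of particles in a half-line is almost surely finite or almost surely infinite, according to the integral of $\rho$ over it, and the total number equals $\dim L$ \cite{So}. So a label set $\I$ exists.

Determinantal processes with ordered Hermitian kernels can be coupled monotonically \cite{Ly}, so we may assume $X_N\subset X$. If $\int_I\rho<\infty$, then $X_N\cap I\ne X\cap I$ with probability at most $\int_I(\rho(x)-\Pi_N(x,x))\,dx$, which tends to zero.

The density \eqref{ope}, restricted to $x_1<\dots<x_N$, is MTP$_2$, because $t^2\one_{t>0}$ is log-concave. This settles the case of finite $\I$. If $\I$ is a half-line, let $\Lambda$ consist of its $n$ extreme labels. By the coupling, $\mu_\Lambda$ is the limit of the laws of the $n$ extreme particles of $X_N$, and these are marginals of MTP$_2$ densities.

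Let $\I=\Z$ and let $\Lambda$ be an interval of $n$ labels. For $G\in C_c(\R^n)$, the integral $\int G\,d\mu_\Lambda$ is the expected sum of $G$ over all $n$-tuples of consecutive particles. This sum depends only on the particles in a bounded interval, and is bounded by a multiple of their number. So $\mu_\Lambda$ is the vague limit of the intensities of consecutive $n$-tuples in $X_N$.

To compute such an intensity, put $x_i=\tan\alpha_i$. List the remaining particles in cyclic order, so that $\alpha_1<\dots<\alpha_N<\alpha_1+\pi$ and $|\alpha_i|<\pi/2$ for $i\le n$. Up to factors depending on one coordinate, \eqref{ope} becomes
$$
\prod_{i<j}\sin^2(\alpha_j-\alpha_i)\,\one_{0<\alpha_j-\alpha_i<\pi}.
$$
Each factor is log-concave in $\alpha_j-\alpha_i$, so the product is MTP$_2$. The intensity is obtained by integrating out $\alpha_{n+1},\dots,\alpha_N$, and it is therefore MTP$_2$ as well.
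\end{proof}

For orthogonal polynomial ensembles, a bound of the following kind is due to Breuer and Duits \cite{BD}.

\begin{lem}\label{lem:var}
Let $\phi$ be such that $\alpha\mapsto\phi(\tan\alpha)$ is Lipschitz on $\R/\pi\Z$. Let $\mathsf K=\Pi$, or $\mathsf K=\Pi^a$ with $a$ outside a set of $\rho(a)\,da$-measure zero. Then, for all $z\in\R$ and $\ell>0$,
$$
\iint\Big|\phi\Big(\frac{x-z}\ell\Big)-\phi\Big(\frac{y-z}\ell\Big)\Big|^2|\mathsf K(x,y)|^2dx\,dy\le C_\phi,
$$
where $C_\phi$ depends only on $\phi$.
\end{lem}

\begin{proof}
Let $h(x)=\ell/(x-z-i\ell)$, so that $|h|\le1$. If $x=z+\ell\tan\alpha$ and $y=z+\ell\tan\alpha'$, then $|h(x)-h(y)|=|\sin(\alpha-\alpha')|$. So the integral is at most a constant times
$$
\|[h,\mathsf K]\|_{HS}^2=\|(1-\mathsf K)h\mathsf K\|^2_{HS}+\|(1-\mathsf K)\bar h\mathsf K\|_{HS}^2.
$$
Suppose first that the range of $\mathsf K$ is $\{gq:\deg q<N\}$. Multiplication by $h$ maps the functions $gq$ with $q(z+i\ell)=0$ into this range. Hence $(1-\mathsf K)h\mathsf K$ has rank at most one and norm at most one. The same holds for $\bar h$, so $\|[h,\mathsf K]\|_{HS}^2\le2$.

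This applies to $\Pi_N$. It also applies to the Palm kernel $\Pi_N^a$, with $g=(x-a)g_N$ and $N-1$ in place of $N$, provided that $\Pi_N(a,a)>0$ and $a$ is not a zero of the denominator of $g_N$. These kernels converge pointwise to $\Pi$ and $\Pi^a$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} T. Assiotis, F. Li, Infinite-dimensional Dyson Brownian motion(s), arXiv:2609.26386.
\bibitem{BD} J. Breuer, M. Duits, Universality of mesoscopic fluctuations for orthogonal polynomial ensembles, Comm. Math. Phys. 342 (2016).
\bibitem{Buf} A. I. Bufetov, Quasi-symmetries of determinantal point processes, Ann. Probab. 46 (2018).
\bibitem{BDO} A. I. Bufetov, A. V. Dymov, H. Osada, The logarithmic derivative for point processes with equivalent Palm measures, J. Math. Soc. Japan 71 (2019); arXiv:1707.01773.
\bibitem{BQS} A. I. Bufetov, Y. Qiu, A. Shamov, Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture, J. Eur. Math. Soc. 23 (2021).
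\bibitem{BS} A. I. Bufetov, T. Shirai, Quasi-symmetries and rigidity for determinantal point processes associated with de Branges spaces, arXiv:1606.01564.
\bibitem{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017).
\bibitem{HO} R. Honda, H. Osada, Infinite-dimensional stochastic differential equations related to Bessel random point fields, Stochastic Process. Appl. 125 (2015).
\bibitem{KR} S. Karlin, Y. Rinott, Classes of orderings of measures and related correlation inequalities. I, J. Multivariate Anal. 10 (1980).
\bibitem{Ka} T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in: Topics in Functional Analysis, Academic Press, 1978.
\bibitem{KT} M. Katori, H. Tanemura, Non-equilibrium dynamics of Dyson's model with an infinite number of particles, Comm. Math. Phys. 293 (2010).
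\bibitem{KOT} Y. Kawamoto, H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields II: the IFC condition, arXiv:2007.03214.
\bibitem{Ly} R. Lyons, Determinantal probability: basic properties and conjectures, Proc. ICM 2014, Vol. IV.
\bibitem{LZ} T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988).
\bibitem{O} H. Osada, Infinite-dimensional stochastic differential equations related to random matrices, Probab. Theory Related Fields 153 (2012).
\bibitem{OOt} H. Osada, S. Osada, Discrete approximations of determinantal point processes on continuous spaces: tree representations and tail triviality, J. Stat. Phys. 170 (2018).
\bibitem{OOe} H. Osada, S. Osada, Ergodicity of unlabeled dynamics of Dyson's model in infinite dimensions, arXiv:2203.15036.
\bibitem{OT} H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations and tail $\sigma$-fields, Probab. Theory Related Fields 177 (2020).
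\bibitem{OTa} H. Osada, H. Tanemura, Infinite-dimensional stochastic differential equations arising from Airy random point fields, Stoch. Partial Differ. Equ. Anal. Comput. 13 (2025).
\bibitem{SO} S. Osada, Logarithmic derivatives, conditional densities, and fully labeled ISDEs, arXiv:2612.04987.
\bibitem{Ro} R. Romanov, Functional description of a class of quasi-invariant determinantal processes, arXiv:2212.13672.
\bibitem{So} A. Soshnikov, Determinantal random point fields, Russian Math. Surveys 55 (2000).
\bibitem{Su} K. Suzuki, On the ergodicity of interacting particle systems under number rigidity, arXiv:2203.15750.
\bibitem{Ts} L.-C. Tsai, Infinite dimensional stochastic differential equations for Dyson's model, Probab. Theory Related Fields 166 (2016).
\end{thebibliography}

\end{document}
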